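\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[A short proof of the uniform bound on characters]
{A short proof of the uniform bound on supercuspidal characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple $p$-adic group and $\gamma\in G$ a regular semisimple
element. Szumowicz proved that the character values $\theta_\pi(\gamma)$ stay
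bounded as $\pi$ ranges over the irreducible compactly induced supercuspidal
representations of $G$. Her proof rests on Arthur's expression of $\theta_\pi$
as a weighted orbital integral. We give a short proof in which that theorem is
replaced by linear algebra: the Frobenius formula for $\theta_\pi(\gamma)$ can be
cut off at a place that does not depend on $\pi$. We also prove in full the
estimate for compact groups that is needed, and we extend the explicit bound at
elliptic elements to all discrete series.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field of characteristic zero, $\G$ a connected
reductive $F$-group, and $G=\G(F)$. An irreducible smooth representation $\pi$ of
$G$ is admissible, so $\pi(f)$ has finite rank for each
$f\in\mathcal C_c^\infty(G)$. By a theorem of Harish-Chandra \cite{HC99}, there
is a locally constant function $\theta_\pi$ on the open set $G^{\rs}$ of regular
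semisimple elements such that
\[
\tr\pi(f)=\int_G f(g)\,\theta_\pi(g)\,dg
\qquad\text{for all } f\in\mathcal C_c^\infty(G^{\rs}).
\]
Kim, Shin and Templier predicted that, for supercuspidal $\pi$, the values of
$\theta_\pi$ are small compared with the formal degree $\deg(\pi)$.

\begin{conjecture}[{\cite[Conjecture 4.1]{KST16}}]\label{conj}
For fixed $\gamma\in G^{\rs}$, the ratio $\theta_\pi(\gamma)/\deg(\pi)$ tends to
$0$ along every sequence of irreducible supercuspidal representations with
unitary central characters and with $\deg(\pi)\to\infty$.
\end{conjecture}

They established cases of this in \cite{KST16,KST20} by means of Yu's
construction \cite{Yu}, with a view to equidistribution in families of
automorphic representations. Fr\k{a}czyk \cite{Fr} found a bound, independent of
the representation, for irreducible characters of compact $p$-adic groups.
Szumowicz \cite{Sz} then obtained such a bound for compactly induced
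supercuspidal representations of any semisimple group.

\subsection{Uniform bounds}
We call $\pi$ \emph{compactly induced} if $\pi\cong\cInd_J^G\Lambda$, where
$J\subseteq G$ is an open subgroup, compact modulo the center, and $\Lambda$ is an
irreducible smooth representation of $J$. All irreducible supercuspidal
representations have this form if, for instance, $\G$ splits over a tame extension
and the residue characteristic is prime to the order of the Weyl group \cite{Fi}.
Our purpose is to give a simpler proof of the main theorem of \cite{Sz}.

\begin{theorem}[{Szumowicz \cite[Theorem 1.2]{Sz}}]\label{main}
Suppose that $\G$ is semisimple, and let $\gamma\in G^{\rs}$. There is a number
$\kappa_\gamma>0$, determined by $G$ and $\gamma$, such that
\[
|\theta_\pi(\gamma)|\leqslant\kappa_\gamma
\]
for all irreducible compactly induced supercuspidal representations $\pi$ of $G$.
\end{theorem}

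Dividing by $\deg(\pi)$ gives the following.

\begin{corollary}
For semisimple $\G$, Conjecture \ref{conj} holds along sequences of compactly
induced representations.
\end{corollary}

At elliptic elements the constant can be written down, in the notation of
\S\ref{notation}. The next statement is \cite[Theorem 1.4]{Sz} when $\pi$ is
supercuspidal and compactly induced. Neither assumption is needed in our proof.

\begin{theorem}\label{elliptic}
Suppose that $\G$ is semisimple, and let $\gamma\in G^{\rs}$ be elliptic. Every
irreducible square-integrable representation $\pi$ of $G$ satisfies
\[
|\theta_\pi(\gamma)|\leqslant 2^{\dim\G-\rk\G}\,|W|\,|\Delta(\gamma)|_F^{-1}.
\]
\end{theorem}

\subsection{Notation}\label{notation}
From now on $\G$ is semisimple, with absolute rank $\rk\G$ and absolute Weyl group
$W$. Representations are smooth and complex. The normalized absolute value
$|\cdot|_F$ is extended to an algebraic closure of $F$. If $\rho$ is a
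finite-dimensional representation of a compact subgroup of $G$, then $\chi_\rho$
is its character, extended by zero to $G$.

By a maximal torus of $G$ we mean $T=\T(F)$ for a maximal $F$-torus $\T$ of $\G$.
We put $T^{\rs}=T\cap G^{\rs}$ and $W_T=N_G(T)/T$. The group $W_T$ embeds in $W$.
Each element of $G^{\rs}$ lies in exactly one maximal torus, and it is elliptic
if this torus is compact. The Weyl discriminant $\Delta$ is a polynomial class
function on $G$ whose non-vanishing locus is $G^{\rs}$. On $T$ it is given by
$\Delta(t)=\prod_\lambda(1-\lambda(t))$, the product being over the absolute roots
of $\T$.

Besides the existence of $\theta_\pi$, the proof of Theorem \ref{main} uses two
standard facts.

\begin{enumerate}
\item[(A)] There is a finite set $\mathcal K$ of compact open subgroups of $G$
such that every compact subgroup of $G$ has a conjugate contained in a member of
$\mathcal K$ \cite[\S\S2.3, 3.2]{Tits}.
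\item[(B)] For a maximal torus $T$, the map $(T\backslash G)\times T^{\rs}\to G$,
$(Tx,t)\mapsto x^{-1}tx$, is open. If $G_T$ is its image and $f\geqslant0$ is
measurable, then Weyl's integration formula reads
\[
\int_{G_T}f(g)\,dg=\frac1{|W_T|}\int_T|\Delta(t)|_F
\int_{T\backslash G}f(x^{-1}tx)\,d\dot x\,dt,
\]
where $d\dot x$ is the quotient of $dg$ by $dt$ (see \cite{HC70} or
\cite[\S7]{Ko}).
\end{enumerate}

\subsection{Outline of the proof of Theorem \ref{main}}
As in \cite{Sz}, we write $\pi=\cInd_K^G\rho$ with $K\in\mathcal K$ and bound
$\theta_\pi(\gamma)$ in terms of $\chi_\rho$. In \cite{Sz} this is done with
Arthur's formula \cite{Ar}, together with a compactness statement that is proved
using a compactification of the building and computations with root subgroups. We
use none of these tools.

Instead, we consider the partial sums of the Frobenius series
\[
\sum_{xK\in G/K}\chi_\rho(x^{-1}\gamma x).
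\]
For each $\rho$ they are eventually equal to $\theta_\pi(\gamma)$. They are also
linear forms, with coefficients independent of $\rho$, in a fixed finite list of
values of $\chi_\rho$. Hence they stabilize for all $\rho$ at the same time
(Section \ref{finiteness}). This argument gives no estimate for the number of
terms needed, and the theorem requires none. Each term is then bounded by
Fr\k{a}czyk's inequality, which we prove in Section \ref{proofmain} by his method.

\section{Finiteness}\label{finiteness}

Fix $\gamma\in G^{\rs}$ and a compact open subgroup $K$ of $G$. Let $\mathcal R$
be the set of irreducible representations $\rho$ of $K$ for which
$\pi_\rho:=\cInd_K^G\rho$ is irreducible.

\begin{proposition}\label{cutoff}
There is a finite set $X=X(\gamma,K)\subseteq G/K$ such that
\[
\theta_{\pi_\rho}(\gamma)=\sum_{xK\in X}\chi_\rho(x^{-1}\gamma x)
\qquad\text{for all }\rho\in\mathcal R.
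\]
\end{proposition}

We need two lemmas. Both are versions of classical facts, and we prove them
directly. The first is a form of Harish-Chandra's compactness lemma for regular
conjugacy classes \cite{HC70}, and takes the place of \cite[Proposition 2.1]{Sz}.
Let $T$ be the maximal torus containing $\gamma$, and let
\[
\omega=\{t\in T:\ |\Delta(t)|_F=|\Delta(\gamma)|_F\}.
\]
This is an open neighborhood of $\gamma$ in $T^{\rs}$.

\begin{lemma}\label{cosets}
The set $\Omega=\{x\in G:\ x^{-1}\omega x\cap K\neq\emptyset\}$ is a finite union
of double cosets $TxK$.
\end{lemma}

\begin{proof}
Since $T$ is abelian, $T\Omega K=\Omega$. The set
$C=\{g\in K: |\Delta(g)|_F=|\Delta(\gamma)|_F\}$ is compact and lies in $G^{\rs}$.
By (B), the $K$-conjugates of the regular elements of any one maximal torus form
an open set. These open sets cover $C$. So there are finitely many maximal tori
$T_1,\dots,T_s$ such that each element of $C$ is $K$-conjugate into one of them.

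Let $x\in\Omega$. Then $x^{-1}tx\in C$ for some $t\in\omega$, so
$(xk)^{-1}t(xk)\in T_j$ for some $k\in K$ and some $j$. A regular element lies in
only one maximal torus, hence $(xk)^{-1}T(xk)=T_j$. For each $j$, the set
$\{y\in G: y^{-1}Ty=T_j\}$ is empty or a single coset $N_G(T)y$, and so consists
of at most $|W|$ cosets $Ty$. Thus $\Omega$ consists of at most $s|W|$ double
cosets.
\end{proof}

Write $\Omega=Tx_1K\sqcup\dots\sqcup Tx_rK$, where $r=0$ is allowed. The set $G/K$
is countable and the orbits of $K$ on it are finite. We can therefore fix finite
$K$-stable sets $X_1\subseteq X_2\subseteq\cdots$ with union $G/K$. Put
\[
S_n^\rho(g)=\sum_{xK\in X_n}\chi_\rho(x^{-1}gx)\qquad(g\in G).
\]
As $X_n$ is $K$-stable, $S_n^\rho$ is invariant under conjugation by $K$. For
$t\in\omega$, the term $\chi_\rho(x^{-1}tx)$ depends only on $TxK$ and vanishes
unless $x\in\Omega$. Hence
\begin{equation}\label{linear}
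S_n^\rho(t)=\sum_{i=1}^r m_{n,i}\,\chi_\rho(x_i^{-1}tx_i)\qquad(t\in\omega),
\end{equation}
where the numbers $m_{n,i}=|X_n\cap(Tx_iK/K)|$ depend on neither $\rho$ nor $t$.

The second lemma is the Frobenius formula for a single representation; compare
\cite[Theorem 1.9]{Sa} and \cite[Theorem A.14]{BH}.

\begin{lemma}\label{frobenius}
For each $\rho\in\mathcal R$ there is an $n(\rho)$ such that
$S_n^\rho(\gamma)=\theta_{\pi_\rho}(\gamma)$ for all $n\geqslant n(\rho)$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_\rho$. The $r$ functions $t\mapsto\chi_\rho(x_i^{-1}tx_i)$ are
constant on some open neighborhood $\omega'$ of $\gamma$ in $\omega$. By
\eqref{linear}, every $S_n^\rho$ is then constant on the set $U$ of $K$-conjugates
of elements of $\omega'$, and $U$ is open by (B). Choose
$f\in\mathcal C_c^\infty(U)$ of integral $1$, supported so close to $\gamma$ that
$\tr\pi(f)=\theta_\pi(\gamma)$.

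The space of $\pi$ is $\bigoplus_{xK\in G/K}\pi(x)V_\rho$, where $V_\rho$ is the
space of $\rho$. The operator $\pi(g)$ permutes the summands, and its diagonal
block at $xK$ has trace $\chi_\rho(x^{-1}gx)$. Since $\pi(f)$ has finite rank, for
all large $n$ its image lies in the sum of the summands indexed by $X_n$.
Computing its trace on that subspace, we get
\[
\theta_\pi(\gamma)=\tr\pi(f)=\int_G f(g)\,S_n^\rho(g)\,dg=S_n^\rho(\gamma).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{cutoff}]
For $\rho\in\mathcal R$ let
$v_\rho=\bigl(\chi_\rho(x_i^{-1}\gamma x_i)\bigr)_{i=1}^r\in\mathbb C^r$. By
\eqref{linear}, $S_n^\rho(\gamma)=\ell_n(v_\rho)$ for linear forms $\ell_n$ on
$\mathbb C^r$ that do not depend on $\rho$. Choose a finite subset
$\mathcal R_0\subseteq\mathcal R$ whose vectors span the same subspace of
$\mathbb C^r$ as all the $v_\rho$. Choose $N$ with $N\geqslant n(\rho)$ for every
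$\rho\in\mathcal R_0$.

For $n\geqslant N$, the form $\ell_n-\ell_N$ vanishes on $v_\rho$ for all
$\rho\in\mathcal R_0$, and therefore for all $\rho\in\mathcal R$. Given
$\rho\in\mathcal R$, take $n\geqslant\max(N,n(\rho))$. Then
$\theta_{\pi_\rho}(\gamma)=S_n^\rho(\gamma)=S_N^\rho(\gamma)$, so $X=X_N$ has the
required property.
\end{proof}

The stabilization of truncated averages such as $S_n^\rho$ goes back to
Harish-Chandra \cite{HC70}, who derived it from cuspidality; see also
\cite{AGKS}. The device of extracting a common threshold from
finite-dimensionality appears in \cite{GLMS}. There it is applied to supports of
matrix coefficients of a fixed level, and the finite-dimensionality comes from
Clozel's proof of Howe's conjecture.

\section{Proof of Theorem \ref{main}}\label{proofmain}

It remains to bound the individual terms in Proposition \ref{cutoff}. The estimate
below is Fr\k{a}czyk's \cite{Fr}, in the form quoted in
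\cite[Proposition 3.1]{Sz}.

\begin{proposition}\label{compact}
Let $\rho$ be an irreducible representation of a compact open subgroup $K$ of $G$.
For all $\gamma\in G^{\rs}$,
\[
|\chi_\rho(\gamma)|\leqslant 2^{\dim\G-\rk\G}\,|W|\,|\Delta(\gamma)|_F^{-1}.
\]
\end{proposition}

The idea, also due to Fr\k{a}czyk, is that an $L^2$ bound gives a pointwise bound
when the Fourier coefficients are integers. We follow the version of his argument
in \cite[\S4]{Sz}, with a direct choice of the auxiliary characters in place of a
Galois conjugation.

\begin{lemma}\label{integrality}
Let $A$ be a compact subgroup of a maximal torus $T$, with Haar probability
measure $dt$. Let $\gamma\in A\cap G^{\rs}$, and put
$A_\gamma=\{t\in A:|\Delta(t)|_F\geqslant|\Delta(\gamma)|_F\}$. Every
finite-dimensional representation $\sigma$ of $A$ satisfies
\[
|\chi_\sigma(\gamma)|\leqslant
2^{\dim\G-\rk\G}\int_{A_\gamma}|\chi_\sigma(t)|^2\,dt.
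\]
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_m$ be a system of positive absolute roots, so that
$2m=\dim\G-\rk\G$. As $A$ is compact, $|\lambda_j|_F=1$ on $A$. It follows that
$|\Delta(t)|_F=\prod_j|1-\lambda_j(t)|_F^2$ on $A$ and, by the ultrametric
inequality, that
\[
B_j=\{t\in A:\ |1-\lambda_j(t)|_F<|1-\lambda_j(\gamma)|_F\}
\]
is an open subgroup of $A$. The image of $\gamma$ in the finite abelian group
$A/B_j$ has some order $d\geqslant2$, and the characters of $A/B_j$ take every
$d$-th root of unity as a value at $\gamma$. These roots sum to zero, so there is
a character $\psi_j$ of $A/B_j$ with
$\operatorname{Re}\psi_j(\gamma)\leqslant0$.

The function $\alpha=\prod_j(1-\psi_j)$ on $A$ satisfies $|\alpha|\leqslant2^m$
and $|\alpha(\gamma)|\geqslant1$. It vanishes on each $B_j$, hence outside
$A_\gamma$. The product $\alpha\chi_\sigma$ is a finite sum
$\sum_\varphi a_\varphi\varphi$ of distinct unitary characters of $A$ with
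$a_\varphi\in\mathbb Z$. By Parseval's identity,
\[
|\chi_\sigma(\gamma)|\leqslant|\alpha(\gamma)\chi_\sigma(\gamma)|
\leqslant\sum_\varphi|a_\varphi|\leqslant\sum_\varphi a_\varphi^2
=\int_A|\alpha\chi_\sigma|^2\,dt
\leqslant2^{2m}\int_{A_\gamma}|\chi_\sigma|^2\,dt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
We may assume that $\gamma\in K$. Let $T$ be the maximal torus containing $\gamma$
and let $A=T\cap K$. Normalize the Haar measures on $G$ and $T$ so that $K$ and
$A$ have volume $1$. Then $T\backslash TK$ has volume $1$ as well. Apply (B) to
$f=|\chi_\rho|^2$ and keep only the contribution of $t\in A$ and $x\in TK$. Since
$\rho$ is irreducible, this gives
\[
1=\int_K|\chi_\rho(g)|^2\,dg
\geqslant\frac1{|W|}\int_A|\Delta(t)|_F\,|\chi_\rho(t)|^2\,dt
\geqslant\frac{|\Delta(\gamma)|_F}{|W|}\int_{A_\gamma}|\chi_\rho(t)|^2\,dt.
\]
Now apply Lemma \ref{integrality} to $\sigma=\rho|_A$.
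\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi\cong\cInd_J^G\Lambda$ be irreducible and compactly induced. The center of
$G$ is finite, so $J$ is compact. By (A) we may assume, after conjugating, that
$J\subseteq K$ for some $K\in\mathcal K$. Induction in stages gives
$\pi\cong\cInd_K^G\rho$ with $\rho=\Ind_J^K\Lambda$, and $\rho$ is irreducible
because $\pi$ is. Since $\Delta(x^{-1}\gamma x)=\Delta(\gamma)$, Propositions
\ref{cutoff} and \ref{compact} give
\[
|\theta_\pi(\gamma)|\leqslant
2^{\dim\G-\rk\G}\,|W|\,|\Delta(\gamma)|_F^{-1}\,
\max_{K'\in\mathcal K}|X(\gamma,K')|.
\]
The right-hand side does not depend on $\pi$.
\end{proof}

\section{The explicit bound at elliptic elements}

Here we use one more classical result, the orthogonality relation on the elliptic
set. It is due to Harish-Chandra \cite{HC70} for supercuspidal representations;
for the general case see \cite{Cl}. It states that every irreducible
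square-integrable representation $\pi$ of $G$ satisfies
\begin{equation}\label{orth}
\sum_T\frac1{|W_T|}\int_{T^{\rs}}|\Delta(t)|_F\,|\theta_\pi(t)|^2\,dt=1,
\end{equation}
where $T$ runs over the compact maximal tori up to conjugacy and each $dt$ has
total mass $1$.

The plan is that of \cite[\S4]{Sz}, where one needs to know that $\theta_\pi$
agrees, on a compact set of regular elements of $T$, with the character of a
representation of $T$. In \cite{Sz} this is deduced from compact induction and
Arthur's formula. We observe that local constancy suffices.

\begin{proof}[Proof of Theorem \ref{elliptic}]
Let $A=T$ be the compact maximal torus containing $\gamma$, and let $A_\gamma$ be
as in Lemma \ref{integrality}. It is a compact subset of $G^{\rs}$. Hence there is
a compact open subgroup $L$ of $G$ such that, for every $t\in A_\gamma$, the coset
$tL$ lies in $G^{\rs}$ and $\theta_\pi$ is constant on it. The group $T\cap L$ has
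finite index in $T$, so $L$ has finitely many $T$-conjugates. Replacing $L$ by
their intersection, we may assume that $T$ normalizes $L$.

Let $\sigma$ be the representation of $T$ on the finite-dimensional space of
$L$-fixed vectors of $\pi$. For $t\in A_\gamma$ we have
\[
\theta_\pi(t)=\operatorname{vol}(L)^{-1}\tr\pi(\mathbf 1_{tL})=\chi_\sigma(t).
\]
By \eqref{orth},
$\int_{A_\gamma}|\chi_\sigma(t)|^2\,dt\leqslant|W|\,|\Delta(\gamma)|_F^{-1}$.
Since $\gamma\in A_\gamma$, Lemma \ref{integrality} gives the stated bound.
\end{proof}

\end{document}
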